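# Complete moduli spaces of vector bundles on Fano threefolds

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth complex projective variety with a fixed polarization, and let $\mathcal M$ be a connected component of a moduli space of stable sheaves on $X$. Consider the following conditions:

(i) $\mathcal M$ is smooth and projective;

(ii) there is a universal sheaf on $X\times\mathcal M$;

(iii) $\operatorname{Ext}^i(E,F)=0$ for all $E,F$ in $\mathcal M$ and all $i\ge2$.

Using the diagonal method of Ellingsrud and Strømme, Beauville proved in [B1] that under these conditions the Künneth components of the Chern classes of the universal sheaf generate $H^*(\mathcal M,\mathbf Q)$. When $X$ is a Fano threefold, (iii) is also related to Tyurin's construction of Lagrangian subvarieties by restriction to an anticanonical K3 surface [T]. This led Beauville to ask for moduli spaces of vector bundles satisfying (iii) on Fano threefolds, beginning with $\mathbf P^3$.

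Many of the spaces studied since, such as those of [B2] and [F], are not complete. Complete ones are known among moduli of torsion sheaves [S], and among moduli of Bridgeland stable complexes [P–Y]. We shall call $\mathcal M$ *good* if it satisfies (i), (ii), (iii) and all its points are slope-stable vector bundles.

**THEOREM.** — *Let $X$ be a Fano threefold which is none of the following: a threefold of Picard number $1$, index $1$ and genus $g\le5$; a del Pezzo threefold $V_1$ of degree $1$; the blow-up of $V_1$ along an elliptic curve. Then $X$ carries good moduli spaces of arbitrarily large dimension, for suitable polarizations.*

This covers 99 of the 105 families, and in particular $\mathbf P^3$. The essential case is that of Picard number $1$, where we can identify the spaces obtained.

Fix $m\ge3$. A *Kronecker module* $V$ of dimension $(a,b)$ is a linear map $V_1\to V_2\otimes\mathbf C^m$, with $\dim V_1=a$ and $\dim V_2=b$. It is *stable* if $ab'>a'b$ for every nonzero proper submodule of dimension $(a',b')$. Suppose that
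$$\gcd(a,b)=1,\qquad mab>a^2+b^2. \tag{1}$$
Then the stable modules form a smooth irreducible projective variety $\mathcal N(m;a,b)$ of dimension $mab-a^2-b^2+1$, which carries a universal family ([D1], [Ki]).

**PROPOSITION.** — *Let $X$ be a Fano threefold with $-K_X$ very ample and $\operatorname{Pic}X=\mathbf ZH$, where $H$ is ample. Let $U$ be a vector bundle on $X$. Put $m=h^0(U^\vee)$ and $c_1(U)=-cH$, and assume:*

(a) *$\operatorname{Ext}^*(U,U)=\mathbf C$ and $H^*(X,U)=0$;*

(b) *$U^\vee$ is globally generated and has no higher cohomology;*

(c) *$m\ge3$ and $c^2<m+2$.*

*Then for every $(a,b)$ satisfying (1), the variety $\mathcal N(m;a,b)$ is isomorphic to a good moduli space on $X$, in infinitely many ranks. Restriction to a very general $S\in|-K_X|$ embeds it as a Lagrangian submanifold of a moduli space of stable sheaves on $S$.*

Kronecker moduli were realized on $\mathbf P^2$ by Drézet [D1], who considered the extension to $\mathbf P^n$ in [D2]. The stability of the bundle attached to a *general* module on $\mathbf P^n$ is studied in [C–H–S]. For (i) we need stability for *every* stable module, and we obtain it by mutating the pair $(U,\mathcal O_X)$ many times. After enough mutations, Mukai's inequality on $S$ forces any destabilizing sheaf to have its class in the plane spanned by the pair.

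Testing stability on an anticanonical K3 surface is the method of Zube [Z]. The use of two bundles of neighbouring slopes follows Yoshioka [Y], and the role of a hyperbolic lattice of rank two is familiar from Bayer and Macrì [B–M].

We first construct the bundles. By (a) and (b), $(U,\mathcal O_X)$ is a strong exceptional pair. The bundle $U^\vee$ is globally generated and nontrivial, so $c\ge1$ and the rank $s$ of $U$ is less than $m$. Put $F_0=U$ and $F_1=\mathcal O_X$, and define objects $F_k$ of the derived category by the triangles
$$F_k\longrightarrow \operatorname{Hom}(F_k,F_{k+1})^*\otimes F_{k+1}\longrightarrow F_{k+2}. \tag{2}$$
Each $(F_k,F_{k+1})$ is again a strong exceptional pair, and $\operatorname{Hom}(F_{k+1},F_{k+2})$ is dual to $\operatorname{Hom}(F_k,F_{k+1})$. We identify these spaces with $\mathbf C^m$ by choosing successively dual bases. For a Kronecker module $V$, put
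$$\Phi_k(V)=\operatorname{Cone}\,(V_1\otimes F_k\to V_2\otimes F_{k+1}).$$
By [Bo], $\Phi_k$ is a fully faithful functor on the derived category of Kronecker modules. In particular
$$\operatorname{Ext}^i(\Phi_k(V),\Phi_k(V'))=\operatorname{Ext}^i(V,V'), \tag{3}$$
and this vanishes for $i\ge2$.

If $V$ is stable and $V_2\ne0$, the map $V_1\to V_2\otimes\mathbf C^m$ is injective. The reflected module $\sigma V=(V_2,\,(V_2\otimes\mathbf C^m)/V_1)$ is then stable, of dimension $(b,mb-a)$ [D1]. The triangle (2) gives $\Phi_{k+1}(V)=\Phi_k(\sigma V)$, hence $\Phi_k(V)=\Phi_0(\sigma^kV)$.

*If $V$ is stable and $b/a>m-1/s$, then $\Phi_0(V)$ is a vector bundle.* Indeed, by (b) the fibre $U_x$ is a subspace of $(\mathbf C^m)^*$, and $V_1\otimes U_x\to V_2$ is the restriction of the structure map $V_1\otimes(\mathbf C^m)^*\to V_2$. A nonzero element of its kernel would lie in $V_1'\otimes U_x$ for a subspace $V_1'$ of dimension $j\le s$. The submodule generated by $V_1'$ would then have dimension $(j,b')$ with $b'\le jm-1$. Thus $b'/j\le m-1/s<b/a$, which contradicts stability.

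Let $\lambda$ be the larger root of $t^2-mt+1$. It is irrational, and $\lambda>m-1\ge s$, so that $\lambda=m-1/\lambda>m-1/s$. The reflection acts on $t=b/a$ by $t\mapsto m-1/t$.

Starting from the module of dimension $(0,1)$, all the iterates exceed $\lambda$. So every $F_k$ is a vector bundle. Starting from a pair satisfying (1), we have $1/\lambda<t<\lambda$, and the iterates tend to $\lambda$. So for $k$ large, every $V$ in $\mathcal N(m;a,b)$ gives an exact sequence of vector bundles
$$0\to V_1\otimes F_k\to V_2\otimes F_{k+1}\to E\to0,\qquad E=\Phi_k(V). \tag{4}$$
The ranks $r_k$ of the $F_k$ are positive integers satisfying $r_{k+2}=mr_{k+1}-r_k$. Hence $r_k\to\infty$ and $r_{k+1}/r_k\to\lambda$.

Choose a smooth surface $S\in|-K_X|$ with $\operatorname{Pic}S=\mathbf ZH$. A very general one has this property [V, Theorem 3.33]. For vector bundles $E,F$ on $X$, restriction and Serre duality give an exact sequence
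$$\operatorname{Ext}^{3-i}_X(F,E)^*\to\operatorname{Ext}^i_X(E,F)\to\operatorname{Ext}^i_S(E_{|S},F_{|S})\to\operatorname{Ext}^{2-i}_X(F,E)^*. \tag{5}$$
The proposition will follow from the next statement.

**LEMMA.** — *For $k$ large and for every $V$ in $\mathcal N(m;a,b)$, the bundle $\Phi_k(V)_{|S}$ is slope-stable.*

Put $A=F_{k|S}$ and $B=F_{k+1|S}$. By (5), these bundles are simple and rigid, $\operatorname{Hom}(A,B)=\mathbf C^m$, and $\chi(A,B)=m$.

For a sheaf $N$ on $S$, write $r(N)$ for its rank, $c_1(N)=d(N)H$, and $\mu(N)=d(N)/r(N)$. By Riemann–Roch, the equality $\chi(A,A)=2$ reads
$$r(A)^2+r(A)\operatorname{ch}_2(A)-d(A)^2\,\tfrac{H^2}{2}=1.$$
So $r(A)$ and $d(A)$ are coprime, and likewise for $B$. A simple rigid bundle on a K3 surface of Picard number $1$ is stable [Mu, Proposition 3.14]. Therefore $A$ and $B$ are slope-stable.

By (2), the determinant $r(A)d(B)-r(B)d(A)$ does not depend on $k$, so it equals $c$. The numerical class of any sheaf $N$ on $S$ can therefore be written uniquely as
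$$[N]=x[B]+y[A]+\varepsilon[\mathcal O_{\rm pt}],\qquad x,y,\varepsilon\in\tfrac1c\mathbf Z.$$
Explicitly, $\varepsilon=\chi(N)-x\chi(B)-y\chi(A)$, and if $r(N)>0$ then
$$cx=r(N)r(A)\,(\mu(N)-\mu(A)),\qquad cy=r(N)r(B)\,(\mu(B)-\mu(N)). \tag{6}$$
If $N$ is torsion-free and slope-stable, it is simple, so $\chi(N,N)\le2$. This is Mukai's inequality, which here reads
$$x^2+mxy+y^2+\varepsilon\,r(N)\le1. \tag{7}$$

Suppose that $E_{|S}$ is not slope-stable. Then it has a torsion-free slope-stable quotient $Q$ with $\mu(Q)\le\mu(E)$ and $r(Q)<r(E)$.

Let $V_2'$ be the image of $V_2$ in $\operatorname{Hom}(B,Q)$, and let $V_1'$ be the image of $V_1$ in $V_2'\otimes\mathbf C^m$. They form a nonzero quotient $V'$ of the module $V$, of dimension $(a',b')$ say. Define $K$ by
$$0\to K\to V_2'\otimes B\to Q\to0.$$
By construction,
$$\operatorname{Hom}(B,K)=0,\qquad V_1'\subset\operatorname{Hom}(A,K). \tag{8}$$
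Refine the Harder–Narasimhan filtration of $K$ so that its successive quotients $N_1,\dots,N_n$ are torsion-free and slope-stable. We number them so that $N_1\subset K$ and $\mu(B)\ge\mu(N_1)\ge\dots\ge\mu(N_n)$.

*For $k$ large, the sheaves $Q,N_1,\dots,N_n$ all have $\varepsilon=0$.* By (6) we have $y(N_i)\ge0$, and
$$\sum_i y(N_i)=-y(Q)\le-y(E_{|S})=a.$$
So each of these sheaves has $|y|\le a$. Its rank $xr_{k+1}+yr_k$ is positive and at most $br_{k+1}$, which gives $|x|\le a+b$ once $r_k\le r_{k+1}$.

Thus the pairs $(x,y)$ are nonzero and lie in a finite set independent of $k$ and $V$. Since $\lambda$ is irrational, $|xr_{k+1}+yr_k|$ tends to infinity for each pair in this set. For $k$ large, (7) therefore gives $\varepsilon<1/c$, that is $\varepsilon\le0$. The sum of these numbers is $\varepsilon(V_2'\otimes B)=0$, so they all vanish.

Each $N_i$ now satisfies $y\ge0$ and $x^2+mxy+y^2\le1$. Suppose $y=0$. Then $N_i$ has the slope of $B$, so its rank is a multiple of $r(B)$, and hence $x=1$. We get $\chi(B,N_i)=2$, so there is a nonzero map between $B$ and $N_i$ in one direction or the other. This map is injective by stability, and it is an isomorphism because the two classes are equal. In the same way, $x=0$ implies $N_i\cong A$.

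By (8), $N_1$ is not isomorphic to $B$. Hence all the $N_i$ have slope less than $\mu(B)$, that is $y>0$. They cannot also have $x>0$, for then
$$x^2+mxy+y^2\ge(m+2)/c^2>1$$
by (c). So $\mu(N_i)\le\mu(A)$ for all $i$, with equality only if $N_i\cong A$. It follows that $\dim\operatorname{Hom}(A,K)$ is at most the number of $N_i$ isomorphic to $A$. By (8), *at least $a'$ of the $N_i$ are isomorphic to $A$.*

Finally, consider the additive function $\ell(N)=r(E)d(N)-d(E)r(N)$. We have $\ell(A)=-bc$ and $\ell(B)=-ac$. Also $\ell(N_i)<0$ for all $i$, since $\mu(N_i)\le\mu(A)<\mu(E)$. Therefore
$$0\ \ge\ \ell(Q)\ =\ b'\ell(B)-\sum_i\ell(N_i)\ \ge\ b'\ell(B)-a'\ell(A)\ =\ c\,(a'b-ab')\ \ge\ 0,$$
where the last inequality comes from the stability of $V$. So equality holds throughout. This forces $V'=V$, $n=a$, and $N_i\cong A$ for all $i$. Then $r(Q)=r(E)$, a contradiction. ∎

We can now prove the proposition. A saturated subsheaf of $E$ restricts to a subsheaf of $E_{|S}$ of the same rank and slope, so $E$ is slope-stable on $X$.

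Applying (4) to the universal module gives a family of such bundles parametrized by $\mathcal N(m;a,b)$. By (3), the resulting morphism to the moduli space of stable sheaves on $X$ is injective and induces isomorphisms on tangent spaces, and the target is smooth along its image. Since $\mathcal N(m;a,b)$ is projective, this morphism is an isomorphism onto a connected component $\mathcal M$. Condition (iii) is part of (3), so $\mathcal M$ is good. The rank $br_{k+1}-ar_k$ tends to infinity with $k$.

By the lemma, restriction defines a morphism from $\mathcal M$ to a moduli space $\mathcal M_S$ of stable sheaves on $S$. By (iii) and (5), we have $\operatorname{Hom}(E_{|S},F_{|S})=\operatorname{Hom}(E,F)$ for $E,F$ in $\mathcal M$, and an exact sequence
$$0\to\operatorname{Ext}^1_X(E,E)\to\operatorname{Ext}^1_S(E_{|S},E_{|S})\to\operatorname{Ext}^1_X(E,E)^*\to0.$$
So $\mathcal M\to\mathcal M_S$ is a closed embedding, and $\dim\mathcal M_S=2\dim\mathcal M$. The symplectic form of $\mathcal M_S$ is given by the Yoneda product. Its restriction to $\mathcal M$ therefore factors through $\operatorname{Ext}^2_X(E,E)=0$, and $\mathcal M$ is Lagrangian; this last argument is Tyurin's [T]. ∎

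We turn to the theorem. If $X$ has Picard number $1$ and is not excluded, then $-K_X$ is very ample [I–P]. The proposition applies with the following bundles.

| $X$ | $U$ | $c$ | $m$ |
|---|---|---|---|
| $\mathbf P^3$ | $\mathcal O(-H)$ | 1 | 4 |
| quadric | $\mathcal O(-H)$ | 1 | 5 |
| index 2, degree $d$ with $2\le d\le5$ | $\mathcal O(-H)$ | 1 | $d+2$ |
| index 1, genus $g=6,8,10,12$ | Mukai bundle of rank 2 | 1 | $2+g/2$ |
| index 1, genus 9 | Mukai bundle of rank 3 | 1 | 6 |
| index 1, genus 7 | tautological bundle of rank 5 | 2 | 10 |

In the first three rows $|H|$ has no base points, and (a) and (b) follow from Kodaira vanishing. For the Mukai bundles they are part of the main theorem of [B–K–M]. In genus 7, $X$ is a linear section of the spinor tenfold. There (a) is proved in [Ku], and (b) follows from Bott's theorem and the Koszul complex. In each case $\mathcal N(m;a,a+1)$ has dimension $(m-2)a(a+1)$, which is unbounded.

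Now let $X$ have Picard number at least 2. By Mori and Mukai ([M–M], [I–P]), it is either the blow-up of a Fano threefold along a smooth curve, or a conic bundle over $\mathbf P^2$ or $\mathbf P^1\times\mathbf P^1$. Moreover, a threefold of Picard number 1 with a Fano blow-up along a curve has index at least 2. The only Fano threefolds obtained from $V_1$ by successive such blow-ups are those we have excluded. By induction, it is therefore enough to prove the two assertions below.

*On $Y=\mathbf P^2$ or $\mathbf P^1\times\mathbf P^1$ there are good moduli spaces of arbitrarily large dimension.* Let $h$ be $\mathcal O(1)$ or $\mathcal O(1,1)$, and let $l$ be a line in $Y$, so that $l\cdot h=1$. For $r\ge2$ there are stable sheaves of rank $r$ with $c_1=l$ [H–L, Chapter 5]. Their $c_2$ is bounded below by Bogomolov's inequality, and we take its least value.

These sheaves are slope-stable because $l\cdot h=1$. They are locally free, since otherwise the double dual would have smaller $c_2$. Their moduli space is projective and fine. By Serre duality it satisfies (iii), hence is smooth. Stability gives $H^0(E^\vee)=H^2(E^\vee)=0$, so that $r-1-c_2=\chi(E^\vee)\le0$. The dimension is therefore
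$$2rc_2-(r-1)\,l^2-r^2+1\ \ge\ (r-1)(r-2).$$

*Let $f:X\to Y$ be a blow-up along a smooth curve, or a conic bundle. If $\mathcal M$ is good on $(Y,h)$, then the bundles $f^*E$ form a good moduli space on $X$ for a suitable polarization.* Since $Rf_*\mathcal O_X=\mathcal O_Y$, pull-back preserves all the $\operatorname{Ext}$ groups. As in the proof of the proposition, it remains only to check stability.

Let $L$ be ample on $X$. For a saturated subsheaf $N\subset f^*E$ with $0<r(N)<r(E)$, put $\delta=r(E)c_1(N)-r(N)c_1(f^*E)$. We must show that
$$\delta\cdot(f^*h+\eta L)^2=\delta\cdot(f^*h)^2+2\eta\,\delta\cdot f^*h\cdot L+\eta^2\,\delta\cdot L^2$$
is negative for a small rational $\eta>0$ independent of $E$ and $N$. All the bundles $f^*E$ embed in one fixed sum of line bundles, so the three integers $\delta\cdot(f^*h)^2$, $\delta\cdot f^*h\cdot L$ and $\delta\cdot L^2$ are bounded above.

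For a blow-up, the first of these is negative by the stability of $E$, and we are done. For a conic bundle it is at most $0$, because $f^*E$ is trivial on the fibres; again we are done if it is negative. If it is zero, then $N$ is trivial on the generic fibre. Since $f$ is flat and $N$ is saturated, we get $N=f^*N'$ for a saturated subsheaf $N'$ of $E$. The second integer is then negative, by the stability of $E$. This proves the theorem. ∎

*Remarks.* — a) The rank can be taken at most linear in the dimension. For the pairs $(x,y)$ in the proof of the lemma, the number
$$q=x^2+mxy+y^2=(\lambda x+y)(x/\lambda+y)$$
satisfies $|q|\ge1/c^2$ and $|\lambda x+y|\ge|q|/(2a+2b)$. Moreover $r_{k+1}-\lambda r_k=O(1/r_k)$. So (7) forces $\varepsilon\le0$ as soon as $r_k\ge C(a+b)$, where $C$ depends only on $U$. Thus $\mathcal N(m;a,a+1)$ occurs in rank $O(a^2)$. On $\mathbf P^3$, the $F_k$ are $\mathcal O(-1)$, $\mathcal O$, $T_{\mathbf P^3}(-1)$, followed by bundles of ranks $11,41,153,\dots$

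b) Two questions remain open. We have proved that $\mathcal M$ is a connected component of the moduli space with its Chern classes, and we do not know whether other components exist. We also have no result for the six excluded families: on $V_1$ the system $|H|$ has a base point, and in genus at most $5$ we know no bundle $U$ satisfying the hypotheses of the proposition.
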